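\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\Sc}{\mathscr{S}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\amcm}{\mathscr{AM}\text{-}\mathscr{CM}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
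\DeclareMathOperator{\tr}{tr}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[First passage locations in higher dimensions]{First passage locations in higher dimensions: what remains of the bell-shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the plane, first passage locations of level-dependent random walks and diffusions are bell-shaped, because their laws are convolutions of a P\'olya frequency factor and an $\amcm$ factor. We study the same question in dimension three and higher. The bell-shape fails: a level-dependent nearest-neighbour walk on $\Z^3$ can have arbitrarily many modes. The factorisation, however, survives. For diffusions with arbitrary level-dependent diffusivities along the coordinate axes and a level-dependent drift along one of them, the Poisson kernel restricted to that axis is the convolution of a law from Thorin's class and an $\amcm$ measure. These convolutions are exactly the weak limits of such restrictions. For a diffusion that crosses a slab the second factor disappears, so that the kernel is bell-shaped on the axis and unimodal, in every dimension. The proof replaces the location of zeros of polynomials by Ruscheweyh's convolution theorem for prestarlike functions.
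\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Passage locations in the plane}

A nonnegative function on $\R$ is \emph{bell-shaped} if it tends to zero at $\pm\infty$ and its $n$th derivative has exactly $n$ sign changes for every $n$. For sequences one uses differences instead of derivatives. Wszo\l a \cite{w} proved that a nearest-neighbour walk on $\Z^2$, with transition probabilities that depend only on the level, first reaches a given level at a location with a bell-shaped law. Kwa\'snicki \cite{k26} proved the same for diffusions in the half-plane. These theorems extend results on one-dimensional passage times due to Bondesson \cite{b91}, Yamazato \cite{y90}, and Jedidi and Simon \cite{js}. Their converses were found recently in \cite{k26b,w26}.

All of this rests on a single factorisation. The law of the passage location is the convolution of a P\'olya frequency factor, built from exponential or geometric laws, and an $\amcm$ (absolutely monotone then completely monotone) factor. The first comes from the levels below the starting point, and the second from the excursions away from the starting level.

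The results just listed are planar. In higher dimensions they apply to one-dimensional projections of the passage location, but projections say little about its density. The purpose of this paper is to find out what happens to the density itself.

\subsection{Main results}

Let $k\geq1$. We write $x=(x_0,x_1,\ldots,x_k)$ for the horizontal variable and $y$ for the level. Consider the diffusion $(X_t,Y_t)$ generated by
\begin{equation}\label{eq:L}
 L=\partial_y^2+e(y)\,\partial_y+b(y)\,\partial_{x_0}+\sum_{i=0}^k a_i(y)\,\partial_{x_i}^2 ,
\end{equation}
where the coefficients are continuous up to the boundary and $a_i>0$. It moves either in the half-space $y>0$, or in a slab $0<y\leq R$ with reflection at the top. It starts from $(0,y)$, and $\tau$ is the first time at which $Y_t=0$. No relation between the coefficients is assumed. For $k=1$ this is, up to a change of variables, the general level-dependent elliptic operator in three dimensions with a mirror symmetry (Remark~\ref{rem:mirror}).

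The density $P(x)$ of $X(\tau)$ on the event $\{\tau<\infty\}$ is the Poisson kernel of $L$. It decreases in each of $|x_1|,\ldots,|x_k|$, so its modes are those of
\[
 p(x_0)=P(x_0,0,\ldots,0).
\]
We call the probability measure with density proportional to $p$ the \emph{axial section}. Thorin's class $\T$ is the smallest class of laws on $\R$ that contains the gamma laws and their reflections, and is closed under convolutions and weak limits. Further definitions are given in Section~\ref{sec:bell}.

\begin{theorem}\label{thm:main}
Let $k\geq1$, and let $L$ be given by \eqref{eq:L}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every starting level, the axial section is the convolution of a law from $\T$ and an $\amcm$ probability measure. In particular, it is infinitely divisible.
\item If the diffusion starts from the top of a slab, then the axial section belongs to $\T$. Consequently, $p$ is bell-shaped, and $P$ is unimodal: all sets $\{P>c\}$ are connected.
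\end{enumerate}
\end{theorem}

Thus, in passing from the plane to higher dimensions, exponential factors are replaced by gamma factors of arbitrary order. The next result shows that nothing more can be said.

\begin{theorem}\label{thm:converse}
Every convolution of a law from $\T$ and an $\amcm$ probability measure is a weak limit of axial sections in half-spaces. Every law from $\T$ is a weak limit of axial sections for diffusions started from the top of a slab. In both statements $k$ varies along the sequence.
\end{theorem}

Unlike an exponential law, a gamma law of order $\frac12$ does not turn every $\amcm$ measure into a unimodal one. For this reason the theorems of \cite{w} and \cite{k26} have no literal extension to three dimensions.

\begin{theorem}\label{thm:modes}
Let $r$ be a positive integer.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is an operator \eqref{eq:L} with $k=1$ and a starting point in the half-space such that some set $\{P>c\}$ has at least $r$ connected components.
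\item The same holds for the probability mass function of the first passage location of some nearest-neighbour random walk on $\Z^3$, whose transition probabilities are positive and depend only on the level.
\end{enumerate}
\end{theorem}

Both marginals of the law in (b) are bell-shaped, by Theorem~1.2 in \cite{w}.

Let us explain the difficulty in Theorem~\ref{thm:main}. When there are finitely many levels, the Fourier transform of the planar law is a rational function, and one only needs to locate its zeros and poles. The Fourier transform of $p$ is an integral of such functions over $k$ transversal frequencies. It is usually transcendental, and it is not even clear that it has no complex zeros. We introduce a class of homogeneous functions of a matrix variable that contains reciprocals of determinants, and we prove that it is stable under these integrations. The tool is a theorem of Ruscheweyh \cite{r77,r82}, which grew out of the proof of the P\'olya--Schoenberg conjecture \cite{rs} and the work of Suffridge \cite{s76}.

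The starting point, Lemma~\ref{lem:transform}, is the factorisation of \cite{b91,y90,w,k26} written in matrix form. The stacking of one-way layers in our constructions is borrowed from \cite{b91,k26b,w26}. Weighting a law on the half-line by a negative power of the variable itself appears in Bondesson's book \cite{b92}. Here the weight is a product of powers of other, unrelated functionals of the path.

Our positive results concern diffusions with drift along one axis only. We do not settle whether the kernel of a slab is unimodal for a general horizontal drift; see Section~\ref{sec:open}.

\subsection{Organization}
Section~\ref{sec:transforms} reduces the problem to finitely many levels and computes the relevant transforms. Section~\ref{sec:bell} collects facts about bell-shaped laws and Thorin's class. The class of matrix functions is studied in Section~\ref{sec:matrix}, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. Theorems~\ref{thm:converse} and~\ref{thm:modes} are proved in Section~\ref{sec:discussion}, which ends with open problems.

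\section{Transforms of first passage locations}\label{sec:transforms}

\subsection{Assumptions and notation}
We set $\tau=\infty$ if $Y_t$ escapes to infinity. On $\{\tau<\infty\}$ let
\[
 S_i=\int_0^\tau a_i(Y_t)\,dt,\qquad B=\int_0^\tau b(Y_t)\,dt,\qquad W=\prod_{i=1}^k S_i^{-1/2}.
\]
Given the path of $Y$, the coordinates of $X(\tau)$ are independent and Gaussian. With $\rho(s,x)=(4\pi s)^{-1/2}e^{-x^2/(4s)}$, we therefore have
\begin{equation}\label{eq:P}
 P(x)=\E\Bigl[\rho(S_0,x_0-B)\prod_{i=1}^k\rho(S_i,x_i);\ \tau<\infty\Bigr].
\end{equation}
Each $S_i$ is bounded below by a multiple of the exit time of $Y$ from a neighbourhood of its starting point, so it has negative moments of all orders. Hence $P$ is smooth, tends to zero at infinity, and decreases in $|x_i|$ for $i\geq1$. The characteristic function of the axial section is $\Psi(\xi)/\Psi(0)$, where
\begin{equation}\label{eq:Psi}
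 \Psi(\xi)=\E\bigl[W e^{i\xi B-\xi^2S_0};\ \tau<\infty\bigr].
\end{equation}

We also use a model with finitely many levels, which we call a \emph{layered chain}. Here $Y$ is a continuous-time chain on $\{0,1,\ldots,n\}$, started from $m\geq1$. From $j\geq1$ it jumps down at rate $d_j>0$ and up at rate $u_j\geq0$, where a jump up from $n$ kills the chain. Let $T_j$ be the time spent at $j$ before the hitting time $\tau$ of $0$. Given numbers $\alpha_{ij}\geq0$ and $b_j\in\R$, we put
\[
 S_i=\sum_{j=1}^n\alpha_{ij}T_j,\qquad B=\sum_{j=1}^nb_jT_j .
\]
If $\E[W;\tau<\infty]$ is finite, we define the axial section of the layered chain by \eqref{eq:Psi}.

\subsection{The Laplace transform of occupation times}
Let $J$ be the symmetric tridiagonal $n\times n$ matrix with $J_{jj}=u_j+d_j$ and $J_{j,j+1}=-\sqrt{u_jd_{j+1}}$. It is positive definite, because its quadratic form is
\[
 d_1z_1^2+u_nz_n^2+\sum_{j=1}^{n-1}\bigl(\sqrt{d_{j+1}}\,z_{j+1}-\sqrt{u_j}\,z_j\bigr)^2 .
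\]
For an invertible matrix $M$, let $G(M)=(M^{-1})_{mm}$, and let $D(M)$ be the determinant of the upper left block of $M$ of size $m-1$.

\begin{lemma}\label{lem:transform}
If $\re\beta_j\geq0$ for all $j$, and $M=J+\diag(\beta_j)$, then
\begin{equation}\label{eq:transform}
 \E\bigl[e^{-\sum_j\beta_jT_j};\ \tau<\infty\bigr]=d_1\cdots d_m\,\frac{G(M)}{D(M)} .
\end{equation}
If $m=n$, then $G(M)/D(M)=1/\det M$.
\end{lemma}

\begin{proof}
Denote the left-hand side by $\ph_m$. Conditioning on the first jump gives
\[
 (u_j+d_j+\beta_j)\ph_j=u_j\ph_{j+1}+d_j\ph_{j-1},\qquad \ph_0=1,\quad\ph_{n+1}=0 .
\]
The determinant of a tridiagonal matrix depends only on its diagonal and on the products of opposite off-diagonal entries. Cramer's rule thus yields $\ph_m=d_1\cdots d_m\Delta/\det M$, where $\Delta$ is the determinant of the lower right block of $M$ of size $n-m$. By the same rule, $G(M)=D(M)\Delta/\det M$.
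\end{proof}

\subsection{From diffusions to chains}
Let $\ell(z)$ be the local time of the diffusion $Y$ at level $z$ up to time $\tau$, normalised as an occupation density. On $\{\tau<\infty\}$ the function $\ell$ is continuous and compactly supported, and $S_i=\int\ell(z)a_i(z)\,dz$. This formula makes sense also when the coefficients are measures. For the standard facts on local times and time changes used below, see \cite{im}.

\begin{lemma}\label{lem:moments}
Let $I_1,\ldots,I_{k+1}$ be disjoint compact intervals in $(0,y]$, and let $c>0$. Then $\E[W^2;\tau<\infty]$ is bounded, uniformly over all measures $a_1,\ldots,a_k$ such that $a_i(I_l)\geq c$ for all $i$ and $l$.
\end{lemma}

\begin{proof}
Since $W^2\leq\sum_{i=1}^k S_i^{-k}$, we may fix $i$. Let $\pi$ be the product of the normalised restrictions of $a_i$ to the intervals $I_l$. By Jensen's inequality,
\[
 S_i^{-k}\leq c^{-k}\int\Bigl(\sum_{l=1}^{k+1}\ell(z_l)\Bigr)^{-k}\pi(dz)\leq c^{-k}\int\prod_{l=1}^{k+1}\ell(z_l)^{-k/(k+1)}\,\pi(dz).
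\]
Take $\delta>0$ smaller than the distances between the intervals and their distances from $0$. On $\{\tau<\infty\}$ the process visits each $z_l$, and then it visits $z_l-\delta$ before it reaches the next interval. The local time collected at $z_l$ between these two visits is a lower bound for $\ell(z_l)$. Given the past, it is exponentially distributed, with mean bounded away from zero uniformly in $z_l\in I_l$. Exponential laws have finite moments of order $-k/(k+1)$, so the strong Markov property completes the proof.
\end{proof}

\begin{lemma}\label{lem:discretise}
The axial section of a diffusion is a weak limit of axial sections of layered chains with all $\alpha_{ij}>0$ and $m\to\infty$. If the diffusion starts from the top of a slab, one can take $m=n$.
\end{lemma}

\begin{proof}
Let $y_j=jy/m$ for $j=1,\ldots,n$. In the half-space we take $n=m^2$, and in the slab we take the largest $n$ with $y_n\leq R$. Change the time of $Y$ using $y/m$ times the sum of its local times at the points $y_j$. The result is a nearest-neighbour chain on these points, killed at $y_n$ if $Y$ leaves upwards and never returns. Its occupation times are $T_j=(y/m)\ell(y_j)$.

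Put $\alpha_{ij}=a_i(y_j)$ and $b_j=b(y_j)$. The corresponding variables $S_i$ and $B$ are Riemann sums, and on $\{\tau<\infty\}$ they converge to those of the diffusion. By Lemma~\ref{lem:moments}, the weights $W$ are uniformly integrable for large $m$. Hence the functions \eqref{eq:Psi} converge pointwise.
\end{proof}

\section{Bell-shaped distributions}\label{sec:bell}

\subsection{Classes of distributions}
A probability measure is $\amcm$ if it is the law of $ZE$, where $E$ is a standard exponential variable and $Z$ is an independent real variable. Equivalently, apart from a possible atom at $0$, it has a density that is absolutely monotone on $(-\infty,0)$ and completely monotone on $(0,\infty)$. This class is closed under weak limits, since tightness of $ZE$ implies tightness of $Z$.

The laws in $\T$ are also called extended generalised gamma convolutions. By Thorin's theorem (see \cite{t78} and Chapter~7 in \cite{b92}), they are the laws with characteristic function
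\begin{equation}\label{eq:thorin}
 \exp\biggl(ic\xi-a\xi^2-\int_{\R\setminus\{0\}}\Bigl(\log\Bigl(1-\frac{i\xi}{s}\Bigr)+\frac{i\xi s}{1+s^2}\Bigr)U(ds)\biggr),
\end{equation}
where $c\in\R$, $a\geq0$, and $U$ is a nonnegative measure with $\int\log(1+s^{-2})\,U(ds)<\infty$. Finite convolutions of gamma laws and reflected gamma laws are dense in $\T$. We denote by $\K$ the class of convolutions of a law from $\T$ and an $\amcm$ probability measure.

\subsection{Characterization theorems}
Let $\HH$ be the open right half-plane. We will use the following known results. Parts (a) and (b) are contained in \cite{k20,ks}, and part (c) is Proposition~2.4 in \cite{k26}.

\begin{theorem}\label{thm:known}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item If a law from $\T$ has a smooth density, then this density is bell-shaped.
\item Every $\amcm$ probability measure is infinitely divisible.
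\item Suppose that $\psi$ is holomorphic in $\HH$, $\re(\psi(\xi)/\xi)\geq0$ there, and $\psi(0^+)=1$. Then $1/\psi$ agrees on $(0,\infty)$ with the characteristic function of an $\amcm$ probability measure.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:thorin}
Let $\Phi$ be holomorphic and zero-free in a neighbourhood of $\R$, with $\Phi(0)=1$, and real on the imaginary axis near $0$. Suppose that $-\Phi'/\Phi$ extends from $(0,\infty)$ to a holomorphic function in $\HH$ with nonnegative real part. Then $\Phi$ is the characteristic function of a law from $\T$.
\end{lemma}

\begin{proof}
By the Herglotz representation theorem,
\[
 -\frac{\Phi'(\xi)}{\Phi(\xi)}=2a\xi-ic+\int_\R\Bigl(\frac{1}{\xi+is}+\frac{is}{1+s^2}\Bigr)U(ds),
\]
where $a\geq0$, $c\in\R$ and $\int(1+s^2)^{-1}U(ds)<\infty$. The left-hand side is holomorphic near $0$, and there it takes imaginary values on the imaginary axis. Hence $U$ vanishes near $0$. Integration shows that $\Phi$ equals \eqref{eq:thorin} for $\xi>0$, and by analyticity for all real $\xi$.
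\end{proof}

\begin{lemma}\label{lem:closed}
The class $\K$ is closed under weak convergence of probability measures.
\end{lemma}

\begin{proof}
Suppose that $\gamma_n*h_n$ converges, where $\gamma_n\in\T$ and $h_n$ is $\amcm$. The factors of a tight sequence of convolutions are tight after suitable shifts, so there are $K$ and $c_n$ with $h_n([c_n-K,c_n+K])>\frac12$. If $|c_n|>3K$, then the adjacent interval of length $2K$ on the side of $0$ has at least the same mass, because the density of $h_n$ is monotone on each half-line. This is impossible. Therefore $c_n$ is bounded, both $h_n$ and $\gamma_n$ are tight, and we can pass to the limit along a subsequence.
\end{proof}

\section{Homogeneous functions of matrices}\label{sec:matrix}

\subsection{Notation and definitions}
Let $\M$ be the convex cone of complex symmetric $n\times n$ matrices with positive definite real part. If $M\in\M$, then $M$ is invertible and $M^{-1}\in\M$. A function $F$ on $\M$ has \emph{degree} $-\theta$ if $F(tM)=t^{-\theta}F(M)$ for $t>0$. For a zero-free holomorphic $F$ and a symmetric matrix $E$, we write
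\[
 Q_E(M)=-\frac{\partial_EF(M)}{F(M)},
\]
where $\partial_E$ is the derivative in the direction $E$. This expression is linear in $E$.

\begin{definition}
Let $\theta>0$. A function $F$ belongs to $\Sc(\theta)$ if it is holomorphic and zero-free on $\M$, it has degree $-\theta$, and $\re Q_E\geq0$ on $\M$ for every real positive definite $E$. A function $H$ belongs to $\mathscr{H}$ if it is holomorphic on $\M$, it has degree $-1$, and $\re H\geq0$.
\end{definition}

If $F\in\Sc(\theta)$, then $Q_E\in\mathscr{H}$ for every real positive semidefinite $E$, by continuity in $E$.

\begin{example}\label{ex:det}
We have $1/\det\in\Sc(n)$, because $Q_E(M)=\tr(M^{-1}E)$. Applying this to the upper left block, we find that $1/D\in\Sc(m-1)$ when $m\geq2$. Furthermore, $G\in\mathscr{H}$.
\end{example}

For a real positive definite matrix $A$, define
\[
 \Lambda_AF(M)=\int_0^\infty F(M+qA)\,q^{-1/2}\,dq .
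\]
Let $F$ be holomorphic of degree $-\theta$, with $\theta>\frac12$. The substitution $t=q/(1+q)$ gives
\begin{equation}\label{eq:beta}
 \Lambda_AF(M)=\int_0^1F\bigl((1-t)M+tA\bigr)\,t^{-1/2}(1-t)^{\theta-3/2}\,dt .
\end{equation}
Hence $\Lambda_AF$ is holomorphic on $\M$, it has degree $-(\theta-\frac12)$, and $\Lambda_A$ commutes with $\partial_E$.

Finally, let $\D$ be the unit disc. Denote by $\Pi_\theta$ the class of zero-free holomorphic functions $g$ on $\D$ with $g(0)=1$ and $\re(zg'(z)/g(z))>-\theta/2$. It contains the functions
\begin{equation}\label{eq:product}
 \exp\Bigl(-\int\log(1-\zeta z)\,\nu(d\zeta)\Bigr),
\end{equation}
where $\nu$ is a nonnegative measure of mass $\theta$ on the unit circle. Harnack's inequality, applied to $\re(zg'/g)+\theta/2$, shows that
\begin{equation}\label{eq:growth}
 |g(z)|\geq(1+|z|)^{-\theta}\qquad\text{for }g\in\Pi_\theta .
\end{equation}
We write $\star$ for the Hadamard (coefficientwise) product of power series.

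\begin{theorem}[Ruscheweyh; see \cite{r77} and Theorem~2.4 in \cite{r82}]\label{thm:rus}
Let $\theta>0$, and let $\ph$ be a holomorphic function on $\D$ such that $\ph\star(1-z)^{-\theta}\in\Pi_\theta$. If $g\in\Pi_\theta$, then $\ph\star g\in\Pi_\theta$. Moreover, for every holomorphic $v$ on $\D$, the values of
\[
 \frac{\ph\star(gv)}{\ph\star g}
\]
lie in the closed convex hull of $v(\D)$.
\end{theorem}

In the usual terminology, $zg$ is starlike and $z\ph$ is prestarlike, both of order $1-\theta/2$. The theorem holds for every order less than one, including negative orders.

\subsection{Properties of the classes}

\begin{lemma}\label{lem:line}
Let $F\in\Sc(\theta)$, let $E$ be real and positive definite, and let $M$ belong to the closure of $\M$. There is a nonnegative measure $\nu$ of mass $\theta$ on $\R$ such that
\[
 Q_E(M+qE)=\int_\R\frac{\nu(d\lambda)}{q+i\lambda}\qquad\text{for }q\in\HH .
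\]
\end{lemma}

\begin{proof}
The left-hand side is holomorphic in $\HH$ and has nonnegative real part. As $q\to\infty$ along the real axis, $qQ_E(M+qE)=Q_E(E+M/q)$ tends to $Q_E(E)$, which equals $\theta$ by Euler's identity. The claim is now the Herglotz representation theorem for functions of order $1/q$ at infinity.
\end{proof}

The following lemma is the core of the paper.

\begin{lemma}\label{lem:key}
Let $\theta>\frac12$, $F\in\Sc(\theta)$ and $H\in\mathscr{H}$, and let $A$ be real and positive definite. Then
\[
 \Lambda_AF\in\Sc(\theta-\tfrac12)\qquad\text{and}\qquad\frac{\Lambda_A(FH)}{\Lambda_AF}\in\mathscr{H}.
\]
\end{lemma}

\begin{proof}
Fix $M\in\M$. The argument has four steps.

\textit{Step 1.} The map $q=(1-z)/(1+z)$ sends $\D$ onto $\HH$. For $z\in\D$ define
\[
 g(z)=\Bigl(\frac{1+q}{2}\Bigr)^{\theta}\,\frac{F(M+qA)}{F(M+A)},\qquad v(z)=H(M+qA).
\]
Then $\re v\geq0$. Integrating the formula of Lemma~\ref{lem:line}, with $E=A$, we obtain
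\[
 \frac{F(M+qA)}{F(M+A)}=\exp\Bigl(-\int_\R\log\frac{q+i\lambda}{1+i\lambda}\,\nu(d\lambda)\Bigr).
\]
Since $\nu$ has mass $\theta$ and
\[
 \frac{2}{1+q}\cdot\frac{q+i\lambda}{1+i\lambda}=1-\frac{1-i\lambda}{1+i\lambda}\,z ,
\]
the function $g$ has the form \eqref{eq:product}. Thus $g\in\Pi_\theta$.

For real $z=1-2t$, where $0<t<1$, put $M_t=(1-t)M+tA$. By homogeneity,
\[
 g(z)=\frac{F(M_t)}{F(M_{1/2})},\qquad v(z)=(1-t)H(M_t).
\]
In particular, $g$ and $v$ extend continuously to the segment $[-1,1]$.

\textit{Step 2.} Let $V$ have the beta distribution with parameters $\frac12$ and $\theta-\frac12$, and let $Z=1-2V$. Apply \eqref{eq:beta} to $F$, and to the function $FH$ of degree $-\theta-1$. This gives
\begin{equation}\label{eq:means}
 \Lambda_AF(M)=C\,\E g(Z),\qquad\Lambda_A(FH)(M)=C\,\E[g(Z)v(Z)],
\end{equation}
with the same nonzero constant $C$.

\textit{Step 3.} Let $\ph(z)=\E[(1-zZ)^{-1}]$, so that $(\ph\star f)(z)=\E f(zZ)$ for every holomorphic $f$ on $\D$. The parameters of $V$ add up to $\theta$. Therefore, by Euler's beta integral,
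\[
 \ph\star(1-z)^{-\theta}=\E\bigl[\bigl((1+z)V+(1-z)(1-V)\bigr)^{-\theta}\bigr]=(1+z)^{-1/2}(1-z)^{-(\theta-1/2)} .
\]
This function has the form \eqref{eq:product}, and so Theorem~\ref{thm:rus} applies. Together with \eqref{eq:growth}, it shows that for $0<s<1$,
\[
 |\E g(sZ)|\geq2^{-\theta},\qquad\re\frac{\E[g(sZ)v(sZ)]}{\E g(sZ)}\geq0 .
\]
Let $s\to1$. By \eqref{eq:means}, we conclude that $\Lambda_AF(M)\neq0$ and that $\Lambda_A(FH)/\Lambda_AF$ has nonnegative real part at $M$. This ratio is holomorphic and has degree $-1$, so it belongs to $\mathscr{H}$.

\textit{Step 4.} Let $E$ be real and positive definite. Then $Q_E\in\mathscr{H}$ and $-\partial_E\Lambda_AF=\Lambda_A(FQ_E)$. By the previous step with $H=Q_E$, the function $-\partial_E\Lambda_AF/\Lambda_AF$ has nonnegative real part. Hence $\Lambda_AF\in\Sc(\theta-\frac12)$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

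\subsection{Layered chains}

\begin{lemma}\label{lem:chain}
Consider a layered chain with $m-1>k/2$ and with $\alpha_{ij}>0$ for all $i\geq1$ and all $j$. Its axial section is well defined and belongs to $\K$. If $m=n$, it belongs to $\T$.
\end{lemma}

\begin{proof}
We proceed in three steps.

\textit{Step 1.} Let $A_i=\diag(\alpha_{ij}:j=1,\ldots,n)$, $\mathbf{b}=\diag(b_j)$ and $\Lambda=\Lambda_{A_k}\cdots\Lambda_{A_1}$. Insert the identity
\[
 S_i^{-1/2}=\pi^{-1/2}\int_0^\infty e^{-qS_i}q^{-1/2}\,dq
\]
into \eqref{eq:Psi} for $i=1,\ldots,k$, and use Lemma~\ref{lem:transform}. We obtain
\begin{equation}\label{eq:formula}
 \Psi(\xi)=\pi^{-k/2}d_1\cdots d_m\,\Lambda(G/D)(M_\xi),\qquad M_\xi=J+\xi^2A_0-i\xi\mathbf{b}.
\end{equation}
For $\xi=0$ all integrands are positive, and the integrals converge by \eqref{eq:beta}. This shows that $\E[W;\tau<\infty]$ is finite, and it justifies the use of Fubini's theorem for other $\xi$.

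By Example~\ref{ex:det} and $k$ applications of Lemma~\ref{lem:key},
\[
 \Lambda(G/D)=FH,\qquad F=\Lambda(1/D)\in\Sc(\theta),\quad H\in\mathscr{H},
\]
where $\theta=m-1-k/2>0$. Both $F$ and $H$ are positive on real positive definite matrices. The characteristic function of the axial section is thus
\begin{equation}\label{eq:factors}
 \frac{F(M_\xi)}{F(J)}\cdot\frac{H(M_\xi)}{H(J)} .
\end{equation}
If $m=n$, we start instead from $G/D=1/\det\in\Sc(n)$. Then $F=\Lambda(1/\det)\in\Sc(n-k/2)$, and the second factor in \eqref{eq:factors} is absent.

For $\xi>0$ we have $M_\xi=\xi N_\xi$, where
\[
 N_\xi=\xi^{-1}J+\xi A_0-i\mathbf{b}.
\]
The point is that $N_\xi\in\M$ for \emph{every} $\xi\in\HH$.

\textit{Step 2.} For $\xi>0$,
\[
 \psi(\xi):=\frac{H(J)}{H(M_\xi)}=\frac{\xi H(J)}{H(N_\xi)} .
\]
The function $H(N_\xi)$ is holomorphic in $\HH$, has nonnegative real part, and is not identically zero. It therefore has no zeros, and $\psi$ satisfies the assumptions of Theorem~\ref{thm:known}(c). Replacing $\xi$ by $-\xi$ conjugates $H(M_\xi)$. Hence the second factor in \eqref{eq:factors} is the characteristic function of an $\amcm$ probability measure.

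\textit{Step 3.} Let $\Phi(\xi)=F(M_\xi)/F(J)$. This function is holomorphic and zero-free near $\R$, and it is real for small imaginary $\xi$. For $\xi>0$ we have $\Phi(\xi)=\xi^{-\theta}F(N_\xi)/F(J)$, and so
\begin{equation}\label{eq:logder}
 -\frac{\Phi'(\xi)}{\Phi(\xi)}=\frac{\theta}{\xi}-\frac{Q_J(N_\xi)}{\xi^2}+Q_{A_0}(N_\xi).
\end{equation}
The right-hand side is holomorphic in $\HH$, and its last term has nonnegative real part. To handle the other two terms, fix $\xi\in\HH$ and apply Lemma~\ref{lem:line} with $E=J$, $M=\xi A_0-i\mathbf{b}$ and $q=1/\xi$. The resulting measure $\nu$ depends on $\xi$, but its mass is exactly $\theta$. Consequently,
\[
 \frac{\theta}{\xi}-\frac{Q_J(N_\xi)}{\xi^2}=\int_\R\frac{1}{\xi}\Bigl(1-\frac{1}{1+i\lambda\xi}\Bigr)\nu(d\lambda)=\int_{\R\setminus\{0\}}\frac{\nu(d\lambda)}{\xi-i/\lambda}.
\]
The last integrand has positive real part. Thus \eqref{eq:logder} has nonnegative real part in $\HH$, and by Lemma~\ref{lem:thorin}, $\Phi$ is the characteristic function of a law from $\T$.
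\end{proof}

\subsection{Diffusions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:discretise} and~\ref{lem:chain}, the axial section is a weak limit of laws from $\K$. By Lemma~\ref{lem:closed} it belongs to $\K$. Both of its factors are infinitely divisible, which proves (a).

If the diffusion starts from the top of a slab, then the approximating laws belong to $\T$, and so does their limit. Since $p$ is smooth, it is bell-shaped by Theorem~\ref{thm:known}(a). In particular, each set $\{p>c\}$ is an interval. By \eqref{eq:P}, every point of $\{P>c\}$ is joined to this interval by a segment that is perpendicular to the axis and lies in $\{P>c\}$. This proves (b).
\end{proof}

\begin{remark}\label{rem:mirror}
A level-dependent elliptic operator in three dimensions that is invariant under $x_1\mapsto-x_1$ can be divided by the coefficient of $\partial_y^2$, which is only a time change. It then differs from \eqref{eq:L} by a term $c(y)\partial_{x_0}\partial_y$. If $c$ is continuously differentiable, this term is removed by the substitution $x_0\mapsto x_0-\frac12\int_0^yc(z)\,dz$, which merely shifts the Poisson kernel. Hence Theorem~\ref{thm:main} covers all such operators.
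\end{remark}

\section{Discussion and examples}\label{sec:discussion}

\subsection{Two constructions}
In this section all layered chains have $u_n=0$, so that $\tau<\infty$ almost surely. We call such a chain \emph{regular} if $m\geq k+2$, $u_j>0$ for $j<n$, and all $\alpha_{ij}$ are positive.

\begin{lemma}\label{lem:realise}
Let $\mu$ be the axial section of a layered chain with $u_n=0$ and $\E W<\infty$. Then $\mu$ is a weak limit of axial sections of regular chains, and also of diffusions in the half-space, with the same $k$. If $m=n$, one can also use diffusions started from the top of a slab.
\end{lemma}

\begin{proof}
Adding new levels at the bottom, with zero upward rates and zero coefficients, we may assume that $m\geq k+2$. Replace $\alpha_{ij}$ by $\alpha_{ij}+\delta$. This decreases $W$, so the sections converge to $\mu$ as $\delta\to0$ by dominated convergence. For fixed $\delta$, formula \eqref{eq:formula} is continuous in the rates, so we may make $u_1,\ldots,u_{n-1}$ positive. It remains to approximate a regular chain by diffusions.

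Let $Y$ have generator $\partial_y^2$. Put $y_0=0$, $y_1=1$, and define $w_j$ and $y_{j+1}$ recursively by
\[
 d_j=\frac{1}{w_j(y_j-y_{j-1})},\qquad u_j=\frac{1}{w_j(y_{j+1}-y_j)},
\]
using the second equation only for $j<n$. If $Y$ starts from $y_m$, then the variables $w_j\ell(y_j)$ have the joint law of the occupation times $T_j$. This holds both on the half-line and with reflection at $R=y_n$. The chain thus corresponds to the coefficients $a_i=\sum_j\alpha_{ij}w_j\delta_{y_j}$ and $b=\sum_jb_jw_j\delta_{y_j}$. Mollify these measures, and add a small positive constant to each $a_i$. Since $\ell$ is continuous and compactly supported, $S_i$ and $B$ converge almost surely. The weights are uniformly integrable by Lemma~\ref{lem:moments}, applied to small neighbourhoods of $y_1,\ldots,y_{k+1}$.
\end{proof}

The second construction is a continued fraction expansion, in the spirit of \cite{b91,w26}.

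\begin{lemma}\label{lem:upper}
Let $h$ be a finite mixture of exponential and reflected exponential laws. There is a layered chain with $m=1$ and $u_n=0$ such that $\E e^{i\xi B-\xi^2S_0}$ is the characteristic function $\hat h(\xi)$ of $h$.
\end{lemma}

\begin{proof}
Write $\hat h(\xi)=\sum_{l=1}^Nw_l/(1-it_l\xi)$, with $w_l>0$ and distinct nonzero $t_l$. The rational function $1/(\xi\hat h(\xi))$ has positive real part in $\HH$, and it takes imaginary values on the imaginary axis. Its finite poles are therefore simple and imaginary, with positive residues, and it grows at most linearly. One pole is $0$, with residue $1$. The others are zeros of $\hat h$, so there are at most $N-1$ of them. Multiplying the partial fraction expansion by $\xi$, we get
\[
 \frac{1}{\hat h(\xi)}=1+a\xi^2-ic\xi+u\bigl(1-\hat h_1(\xi)\bigr),
\]
where $a\geq0$, $c\in\R$, and either $u=0$, or $u>0$ and $h_1$ is a mixture of the same type with fewer components. Equivalently,
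\[
 (1+u+a\xi^2-ic\xi)\,\hat h(\xi)=1+u\,\hat h_1(\xi)\hat h(\xi).
\]
This is the first-jump equation for a chain with $d_1=1$, $u_1=u$, $\alpha_{01}=a$ and $b_1=c$, whose passage from level $2$ to level $1$ produces $h_1$. The claim follows by induction on $N$.
\end{proof}

\subsection{The converse theorem}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Let $T$ and $T'$ be independent standard exponential variables, and let $\eps>0$. Denote by $\sigma_\eps$ the law of $T$ under the weight $(T+\eps T')^{-1}$, normalised by $C_\eps=\E(T+\eps T')^{-1}$. The constant $C_\eps$ is finite, and it tends to infinity as $\eps\to0$. By dominated convergence,
\[
 C_\eps\bigl(1-\hat\sigma_\eps(\xi)\bigr)=\E\,\frac{1-e^{i\xi T}}{T+\eps T'}\longrightarrow\int_0^\infty(1-e^{i\xi t})\,\frac{e^{-t}}{t}\,dt=\log(1-i\xi).
\]
Hence the convolution of $\lfloor\theta C_\eps\rfloor$ copies of $\sigma_\eps$ converges to the gamma law of order $\theta$. It follows that the laws of finite sums $\sum_ls_lV_l$, with $s_l\in\R$ and independent $V_l$ distributed according to $\sigma_{\eps_l}$, are dense in $\T$. Let $\gamma$ be the law of such a sum, and let $h$ be as in Lemma~\ref{lem:upper}.

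To each summand we assign two levels with downward rate $1$ and upward rate $0$. Their occupation times $T$ and $T'$ are independent standard exponential variables. We let them contribute $s_lT$ to $B$. We also assign to this summand two transversal coordinates, each with $S_i=T+\eps_lT'$. These contribute the factor $(T+\eps_lT')^{-1}$ to $W$.

Stack all these levels, place the chain of Lemma~\ref{lem:upper} on top of them, and start from the lowest level of that chain. All coefficients not mentioned are zero. The blocks are independent and $W$ is a product over blocks, so the axial section is $\gamma*h$. If we omit the chain of Lemma~\ref{lem:upper} and start from the highest level, the axial section is $\gamma$. Finite mixtures $h$ are dense among $\amcm$ probability measures, so both claims follow from Lemma~\ref{lem:realise}.
\end{proof}

\subsection{Many modes in three dimensions}

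\begin{proof}[Proof of Theorem~\ref{thm:modes}]
The proof has three steps. Throughout, $k=1$.

\textit{Step 1.} Let $f_\eps$ be the density of $\Gamma+\eps E$, where $\Gamma$ has the gamma law of order $\frac12$ and $E$ is an independent standard exponential variable. A change of variables shows that for $x>0$,
\[
 e^{-x}\kappa(x/\eps)\leq\sqrt{\eps}\,f_\eps(x)\leq\kappa(x/\eps),\qquad\text{where }\kappa(t)=\int_0^t\frac{e^{-(t-s)}}{\sqrt{\pi s}}\,ds .
\]
Note that $\kappa(t)\to0$ both as $t\to0$ and as $t\to\infty$. For $0<\delta<1$, let $\eps_l=\delta^{2l}$ and $f=\sum_{l=1}^r\sqrt{\eps_l}\,f_{\eps_l}$. Then $f(\delta^{2l})\geq e^{-1}\kappa(1)$ for $l=1,\ldots,r$, while $f(\delta^{2l+1})\to0$ as $\delta\to0$.

Fix a small $\delta$, and let $\mu$ be the law with density proportional to $f$. Since $f$ is continuous on $(0,\infty)$, there are disjoint intervals of equal length, $I_1,I_1',I_2,\ldots,I_{r-1}',I_r$, lying in this order, such that
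\begin{equation}\label{eq:peaks}
 \min_l\mu(I_l)>2\max_l\mu(I_l').
\end{equation}

The law $\mu$ is the convolution of the law of $\Gamma$ with a finite mixture $h$ of exponential laws. Take one level with $d_1=1$, $u_1=0$, $b_1=1$ and $\alpha_{11}=1$. Place the chain of Lemma~\ref{lem:upper} for $h$ on top of it, start from level $2$, and set all other coefficients to zero. Then $W=T_1^{-1/2}$, and under this weight $T_1$ has the law of $\Gamma$. So $\mu$ is the axial section of this layered chain.

\textit{Step 2.} By Lemma~\ref{lem:realise}, inequality \eqref{eq:peaks} also holds for the axial section of some diffusion in the half-space. Hence there is $c>0$ such that $p>c$ at some point of each $I_l$, and $p<c$ at some point $x_l'$ of each $I_l'$. We have $P\leq p(x_l')<c$ on the whole line $x_0=x_l'$. These lines separate $r$ components of $\{P>c\}$, which proves (a).

\textit{Step 3.} Again by Lemma~\ref{lem:realise}, inequality \eqref{eq:peaks} holds for the axial section of some regular chain. For a large integer $K$, consider the continuous-time walk $(X_0,X_1,Y)$ in which $Y$ is this chain. At level $j$, let $X_0$ jump by $\pm1$ at rates $K^2\alpha_{0j}\pm Kb_j/2$, and let $X_1$ jump by $\pm1$ at rate $K^2\alpha_{1j}$ each. Its jump chain is a level-dependent nearest-neighbour walk with the same first passage location.

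Given $Y$, the horizontal coordinates are independent. The conditional probability that $X_1(\tau)=x_1$ is $e^{-2K^2S_1}\mathrm{I}_{|x_1|}(2K^2S_1)$, where $\mathrm{I}_n$ is the modified Bessel function, and this decreases in $|x_1|$. For $x_1=0$, this probability multiplied by $K$ tends to $(4\pi S_1)^{-1/2}$, and it is bounded by a multiple of $S_1^{-1/2}$. Moreover, the conditional characteristic function of $X_0(\tau)/K$ tends to $e^{i\xi B-\xi^2S_0}$. By dominated convergence, the law of $X_0(\tau)/K$ given $X_1(\tau)=0$ converges weakly to the axial section of the chain. For large $K$, it satisfies \eqref{eq:peaks}. The dilated intervals contain asymptotically equal numbers of integers, so the argument of Step~2 applies.

Finally, allow the walk to step up from level $n$ with a small probability, and give the remaining levels the transition probabilities of the simple random walk. The law of the passage location changes arbitrarily little in total variation, so the finitely many strict inequalities on the axis persist. The monotonicity in $|x_1|$ holds for the same reason as before. This proves (b).
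\end{proof}

\subsection{Open problems}\label{sec:open}
Three questions are left unanswered by our method.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Is the kernel of a slab, for a diffusion started from the top, unimodal when the horizontal drift changes direction with the level? There is then no axis to which the problem can be reduced.
\item Does Theorem~\ref{thm:main} hold when the transversal diffusion matrices at different levels do not commute? The weight $W$ then becomes $(\det S)^{-1/2}$ for a matrix-valued functional $S$, and it no longer factorises.
\item Which laws from $\K$ are limits of axial sections for a fixed $k$? For $k=0$, all such limits are weakly bell-shaped, by \cite{k26}.
\end{enumerate}

\end{document}
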